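# A short construction of a Kurepa tree with no Aronszajn subtree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamei Ramandi and Todorcevic proved that there is a Kurepa tree with no Aronszajn subtree in every $\omega_2$-preserving semiproper extension of $L[X]$, provided that $X\subseteq\omega_1$ and some $L[X\cap\alpha_0]$ with $\alpha_0<\omega_1$ computes $\omega_1$ correctly. We give a short proof. Our tree consists of the initial segments of the usual clubs defined by Skolem hulls. One condensation lemma shows both that its levels are countable and that it has no Aronszajn subtree. We also remove the hypothesis on $\alpha_0$.

## 1. Introduction

An *$\omega_1$-tree* is a tree of height $\omega_1$ with countable levels. It is *Kurepa* if it has at least $\aleph_2$ cofinal branches, and *Aronszajn* if it has none.

Solovay constructed a Kurepa tree in $L$, and Jensen constructed one with no Aronszajn subtree (see [1, 2]). Todorcevic [11] added such a tree by countably closed forcing. On the other hand, it is consistent that Kurepa trees exist and all have Aronszajn subtrees. Komjáth [5] proved this from two inaccessible cardinals, and Lamei Ramandi and Todorcevic [8] from one. Motivated by the question whether the inaccessible is needed, they proved the following.

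**Theorem 1** ([7, Theorem 1]). *Suppose that $X\subseteq\omega_1$ and $\alpha_0<\omega_1$ satisfy $\omega_1^{L[X\cap\alpha_0]}=\omega_1$ and $\omega_2^{L[X]}=\omega_2$, and that $V$ is a semiproper forcing extension of $L[X]$. Then there is a Kurepa tree with no Aronszajn subtree.*

The only earlier proof that I know is the one in [7]. It introduces a relation on $\mathcal P(\omega_1)$ and shows that $X$ is maximal for it. It then builds a tree by recursion on the levels, subject to two conditions, one of which quantifies over pairs of $\omega_1$-trees of $V$. A second recursion diagonalizes against a list of branches. Checking that the diagonal branch meets the two conditions requires hierarchies relativized to the trees, and a lemma on $\Sigma_n$-hulls.

**What is new.** We define a tree in $L[X]$ by an explicit formula, and prove Theorem 1 from a single lemma about it. The proof uses neither recursion, nor maximality, nor hierarchies relativized to trees. All the models involved satisfy ZF without Power Set, so ordinary absoluteness replaces the level-by-level definability calculations. With a few more lines, the same construction gives a stronger statement. (Maximality is defined in Section 4.)

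**Theorem 2.** *Let $X\subseteq\omega_1$ and $\omega_2^{L[X]}=\omega_2$. Suppose that either*

*(a) $V$ is a semiproper forcing extension of $L[X]$, or*

*(b) $X$ is $\kappa$-maximal for some regular $\kappa\ge\omega_2$.*

*Then some tree in $L[X]$ is, in $V$, a Kurepa tree with no Aronszajn subtree. Consequently there are two Kurepa trees that are not club isomorphic.*

This contains Theorems 1 and 2 and Propositions 5 and 6 of [7], without their hypothesis on $\alpha_0$.

**Sources.** The clubs we use are those of the classical proofs of Kurepa's hypothesis and $\diamondsuit^+$ in $L$ [2, 6]. Poór and Shelah [9] also use Skolem hulls to define a Kurepa tree by its branches, for a different purpose. The comparison in Case 2 of our lemma adapts one made in [7], which builds on Jensen's argument [1]. The idea of applying semiproperness to a finitely generated model is from [7]. The conclusion of the lemma is an instance of *capturing* in the sense of Ishiu and Moore [3]. We assume no results beyond the textbook facts in the next section.

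## 2. Standard facts

We use the following facts about relative constructibility [2, 4]. Assume $V=L[X]$ with $X\subseteq\omega_1$, and let $\kappa\geq\omega_2$ be regular.

**Hulls.** We have $H_\kappa=L_\kappa[X]$. We regard this as a structure with $\in$ and a constant for $X$. It satisfies $\mathrm{ZF}^-$ (ZF without Power Set) and has a definable well-order. In any structure $M$ with a definable well-order, the elements definable from parameters in $Z$ form an elementary submodel $\operatorname{Hull}^M(Z)$.

**Condensation.** If $N\prec H_\kappa$ is countable, then $\delta=N\cap\omega_1$ is an ordinal, and the transitive collapse $\pi$ maps $N$ onto some $(L_\nu[X\cap\delta],\in,X\cap\delta)$. Moreover, $\pi(\omega_1)=\delta$, and $\pi(B)=B\cap\delta$ for each $B\subseteq\omega_1$ in $N$. Condensation also shows that, for $\eta<\omega_1$, every function between countable ordinals that lies in $L[X\cap\eta]$ lies in $L_{\omega_1}[X\cap\eta]$.

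**Absoluteness.** A transitive model of $\mathrm{ZF}^-$ containing $a$ and $\mu$ contains $L_\mu[a]$ and computes it correctly. It also computes satisfaction, and hence hulls, correctly for the structures that belong to it.

A forcing $\mathbb P$ is *semiproper* [10] if the following holds for all sufficiently large regular $\kappa$. Whenever $N\prec H_\kappa$ is countable, $\mathbb P\in N$ and $p\in\mathbb P\cap N$, some $q\le p$ forces $\dot\xi<N\cap\omega_1$ for every name $\dot\xi\in N$ for a countable ordinal.

Finally, it suffices to exclude *downward closed* Aronszajn subtrees. Indeed, let $A$ be a subset of an $\omega_1$-tree that is Aronszajn in the induced order, and suppose its downward closure contains a cofinal branch $b$. For each $t\in b$ strictly above the countable set $A\cap b$, take a minimal element of $A$ above $t$. This gives uncountably many elements whose set of predecessors in $A$ is $A\cap b$. So $A$ has an uncountable level, a contradiction.

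## 3. Proof of Theorem 1

Work in $L[X]$, which has the same $\omega_1$ and $\omega_2$ as $V$. Put $H=H_{\omega_2}$. For each club $E\subseteq\omega_1$, let

$$
C_E=\{\eta\in(\alpha_0,\omega_1):\ \operatorname{Hull}^H(\eta\cup\{E\})\cap\omega_1=\eta\}.
$$

The hulls form a continuous chain of countable sets, so $C_E$ is a club. By elementarity $E$ is unbounded in each $\eta\in C_E$, so $C_E\subseteq E$.

For $B\subseteq\omega_1$, write $B{\upharpoonright}\alpha\in2^\alpha$ for the characteristic function of $B\cap\alpha$. Our tree, ordered by extension, is

$$
T=\{C_E{\upharpoonright}\alpha:\ E\subseteq\omega_1\text{ is a club and }\alpha<\omega_1\}.
$$

**Lemma.** *Let $\kappa\ge\omega_2$ be regular, $x\in H_\kappa$, $N=\operatorname{Hull}^{H_\kappa}(\{x\})$ and $\delta=N\cap\omega_1$. Then every node of $T$ of height $\delta$ equals $B{\upharpoonright}\delta$ for some $B\subseteq\omega_1$ in $N$.*

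*Proof.* Let $\pi:N\to\bar N=L_\nu[X\cap\delta]$ be the collapse, and fix $C=C_E$. It suffices to show that $C\cap\delta\in\bar N$, since we can then take $B=\pi^{-1}(C\cap\delta)$.

We may assume $C\cap\delta\neq\emptyset$. Then $\eta=\sup(C\cap\delta)$ belongs to $C$. So $K=\operatorname{Hull}^H(\eta\cup\{E\})$ collapses to a model $M=L_\mu[X\cap\eta]$ with $\omega_1^M=\eta$. We claim that $\mu<\nu$.

*Case 1: $\eta<\delta$.* Since $\eta>\alpha_0$, the ordinal $\eta$ is countable in $L[X\cap\eta]$. Let $\lambda<\omega_1$ be least such that $L_\lambda[X\cap\eta]$ contains a surjection $\omega\to\eta$. As $M$ contains no such map, $\mu<\lambda$. As $\lambda$ is definable in $H_\kappa$ from $\eta\in N$, we have $\lambda<\delta<\nu$.

*Case 2: $\eta=\delta$.* Now $M$ and $\bar N$ are levels of the same hierarchy, and $\bar N$ is the hull in itself of the single element $\pi(x)$.

If $\nu<\mu$, then $\bar N\in M$, and $M$ sees that $\bar N$ is such a hull and hence countable. This contradicts $\omega_1^M=\delta\subseteq\bar N$.

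If $\nu=\mu$, then $K\cong\bar N$, so $K$ is the hull of a single element $y$. Since $C\cap\delta$ is unbounded in $\delta$, there is $\xi\in C\cap\delta$ with $y\in\operatorname{Hull}^H(\xi\cup\{E\})$. Then $K\cap\omega_1\le\xi<\delta$, again a contradiction.

This proves the claim. Since $X\cap\eta\in\bar N$, it follows that $M\in\bar N$. Collapsing $K\prec H$ gives

$$
C\cap\eta=\{\xi\in(\alpha_0,\eta):\ \operatorname{Hull}^M(\xi\cup\{E\cap\eta\})\cap\eta=\xi\},
$$

so $C\cap\eta\in\bar N$ by absoluteness. Finally, $C\cap\delta$ is either $C\cap\eta$ or $(C\cap\eta)\cup\{\eta\}$. ∎

**The levels of $T$ are countable.** Given $\alpha<\omega_1$, apply the lemma with $x=\alpha$. Then $\alpha<\delta$, so every node of height $\alpha$ is $B{\upharpoonright}\alpha$ for some $B$ in the countable set $N$.

**$T$ has at least $\aleph_2$ cofinal branches.** Given $\aleph_1$ clubs, let $E$ be the set of limit points of their diagonal intersection. Each given club contains a tail of the diagonal intersection, so none is a subset of $E$, and none equals $C_E$. Thus there are at least $\aleph_2$ distinct sets $C_E$, and they give distinct branches. Since $\omega_1$ and $\omega_2$ are preserved, $T$ is Kurepa in $V$.

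**$T$ has no Aronszajn subtree in $V$.** Suppose that $\mathbb P$ is semiproper and $p\in\mathbb P$ forces that $\dot A$ is a downward closed Aronszajn subtree of $T$. For a sufficiently large regular $\kappa$, put

$$
N=\operatorname{Hull}^{H_\kappa}(\{(\mathbb P,p,\dot A)\}),\qquad \delta=N\cap\omega_1,
$$

and take $q\le p$ as in the definition of semiproperness.

Let $B\subseteq\omega_1$ belong to $N$. Since $p$ forces that $\dot A$ has no cofinal branch, there is a name $\dot\xi$ for a countable ordinal such that $p\Vdash B{\upharpoonright}\dot\xi\notin\dot A$. By elementarity we may take $\dot\xi\in N$. Then $q$ forces $\dot\xi<\delta$, and hence $B{\upharpoonright}\delta\notin\dot A$.

By the lemma, $q$ therefore forces that $\dot A$ has no node of height $\delta$. This is a contradiction, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

The hypothesis $\omega_2^{L[X]}=\omega_2$ implies $\omega_1^{L[X]}=\omega_1$.

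**Removing $\alpha_0$.** If some $\alpha_0$ is as in Theorem 1, use the tree above. Otherwise $\omega_1^{L[X\cap\alpha]}<\omega_1$ for all $\alpha<\omega_1$, and we define $T$ in $L[X]$ with $\alpha_0=0$.

Only Case 1 of the lemma needs a new argument. In that case put $\lambda=(\eta^+)^{L[X\cap\eta]}$. Since $\eta$ is countable in $\bar N\subseteq L[X\cap\delta]$, we have

$$
\lambda\le\omega_1^{L[X\cap\delta]}<\omega_1.
$$

Again $\lambda$ is definable in $H_\kappa$ from $\eta$, so $\lambda<\delta$. The model $M\in L[X\cap\eta]$ is the hull in itself of $\eta\cup\{E\cap\eta\}$, so it has size $|\eta|$ in $L[X\cap\eta]$. Thus $\mu<\lambda<\delta<\nu$, as required.

In both situations, then, the lemma holds in $L[X]$ and $T$ is Kurepa in $V$. Under (a), the last step of Section 3 shows that $T$ has no Aronszajn subtree.

**Maximal sets.** Work in $V$. For $Y\subseteq\omega_1$ and $\beta<\kappa$, let $N(Y,\beta)$ be the hull of $\{\beta\}$ in $(L_\kappa[Y],\in,Y)$. Following [7, Definition 4], $X$ is *$\kappa$-maximal* if for every $Y\subseteq\omega_1$ there is $\beta<\kappa$ such that

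$$
N(Y,\beta)\cap\omega_1\le N(X,\beta)\cap\omega_1. \tag{$*$}
$$

Assume (b), and let $A\subseteq T$ be downward closed with no uncountable chain. Let $e$ be the $<_{L[X]}$-least surjection of $\omega_1$ onto $(2^{<\omega_1})^{L[X]}$, which exists because CH holds in $L[X]$. Put

$$
Y=\{2\xi:\xi\in X\}\cup\{2\xi+1:e(\xi)\in A\}.
$$

Choose $\beta$ satisfying $(*)$, and let $\delta=N(X,\beta)\cap\omega_1$. The sets $X$, $e$, $A$ and the class $L_\kappa[X]$ are definable in $(L_\kappa[Y],\in,Y)$. Hence

$$
N(X,\beta)\cup\{A\}\subseteq N(Y,\beta).
$$

For $B\subseteq\omega_1$ in $N(X,\beta)$, the least $\xi<\omega_1$ with $B{\upharpoonright}\xi\notin A$ therefore belongs to $N(Y,\beta)$. By $(*)$ it is less than $\delta$, so $B{\upharpoonright}\delta\notin A$. By the lemma, $A$ has no node of height $\delta$. So $A$ is countable, and $T$ has no Aronszajn subtree.

**Club isomorphism.** In $V$, take a downward closed Aronszajn tree $S\subseteq2^{<\omega_1}$, and let

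$$
U=\{s^\frown t:s\in S,\ t\in T\}.
$$

This tree has countable levels and contains both $S$ and $T$, so it is Kurepa. Its restriction to any club of levels contains an Aronszajn subtree, namely the restriction of $S$. No restriction of $T$ contains one. Hence $T$ and $U$ are not club isomorphic. ∎
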